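\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\as}{\alpha_{S}}

\begin{document}

\begin{center}{\Large\textbf{Event shape averages without linear hadronization corrections\\ for the determination of $\as$}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Extractions of the strong coupling from event shape averages in $e^{+}e^{-}$ annihilation are limited by hadronization corrections of order $\Lambda/Q$.
We construct analogues of the average $C$-parameter from charge-weighted pion pairs for which these corrections are absent at every order in $\as$.
The derivation uses QCD factorization, its standard power counting and isospin symmetry, and no hadronization model.
The fragmentation functions cancel exactly, and the first correction is of order $\Lambda^{2}/Q^{2}$ up to logarithms.
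With a suitable angular weight, the relative hadronization shift of $\as$ drops from $\Lambda/(\as Q)$ to $\Lambda^{2}/Q^{2}$.
An exact large-$n_f$ calculation confirms the absence of the linear term and, for one of the averages, gives the leading-$n_f$ part of all perturbative coefficients, including the N$^{3}$LO one.
No fit to data is performed.
}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Averages of event shapes in $e^{+}e^{-}\to$ hadrons are proportional to $\as$ at leading order and have been measured accurately over a wide range of center-of-mass energies $Q$.
Kardos, Somogyi and Verbytskyi~\cite{KSV} carried their analysis to N$^{3}$LO in perturbative QCD (pQCD) by fitting the unknown ${\cal O}(\as^{4})$ coefficients.
They found that the gap between the values of $\as(M_Z)$ obtained with Monte Carlo and with analytic hadronization models does not close at this order.
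The obstacle is the correction linear in $\lambda=\Lambda/Q$, where $\Lambda$ is a hadronic scale. It shifts $\as$ by a relative amount of order $\lambda/\as$.

As of 2026, much more is known about this correction than is contained in the original dispersive model~\cite{DMW}.
It depends on hadron masses~\cite{SW} and on the three-jet kinematics~\cite{Caola,NZ}, and it has an anomalous dimension~\cite{anom}.
There is still no agreement on its uncertainty, and determinations based on analytic hadronization models have been left out of the world average since 2023~\cite{TF}.
Shapes for which the linear term vanishes at lowest order were discussed long ago~\cite{AZ}, but for these the multi-jet configurations remain to be dealt with.

This raises the question whether an average can start at ${\cal O}(\as)$, be calculable without non-perturbative input, and have no linear correction for \emph{any} number of jets.
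We show that it can.

The closest earlier work is that of Brandenburg, Nason and Oleari~\cite{BNO}.
They proposed to measure $\as$ with ratios of energy moments of $B\bar B$ pairs, in which the corrections of order $\Lambda/m_b$ and the logarithms of $m_b/Q$ cancel.
Their construction is specific to heavy flavours, but the idea of cancelling fragmentation in a ratio of moments is the same as here.
Several other ingredients are also known.
Charge differences select non-singlet fragmentation functions~\cite{CL}.
Charge-weighted energy correlators were studied in Ref.~\cite{LM}, and correlators with general energy weights, together with their soft power corrections, in Ref.~\cite{GLM}.
Single-hadron spectra at fixed energy fraction have only quadratic corrections~\cite{BB,BBM}, and the $1/Q$ terms for back-to-back hadrons were classified at tree level in Ref.~\cite{BJM}.
To our knowledge, the averages defined below, the all-order cancellation of both their leading-power and their linear hadronization effects, and their large-$n_f$ series are new.

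\section{Theory predictions and hadronization corrections}
\label{sec:theory}

Let $i,j$ run over the charged pions of an event, with charges $q_i=\pm1$, energy fractions $x_i=2E_i/Q$ and angular separations $z_{ij}=(1-\cos\theta_{ij})/2$.
For integers $k,l\geq1$ and a smooth function $w$ on $[0,1]$ with $w(0)=0$ we define
\begin{equation}
G[w]=-\Big\langle\sum_{i,j}q_iq_j\,x_i^{k}x_j^{l}\,w(z_{ij})\Big\rangle ,
\qquad
R[w]=\frac{G[w]}{G[z]} ,
\label{eq:def}
\end{equation}
where the average is over all hadronic events. Our main examples are
\[
w_1=3z(1-z),\qquad w_2=w_1^{2}.
\]
If the charges are dropped, $k=l=1$, and the sum runs over all particles, taken as massless, then $R[w_1]$ is exactly $\langle C\rangle$.

We show that for every such weight with $w(1)=0$
\begin{equation}
R[w]=\frac{\as}{2\pi}\bar A+\Big(\frac{\as}{2\pi}\Big)^{2}\bar B+\Big(\frac{\as}{2\pi}\Big)^{3}\bar C+\Big(\frac{\as}{2\pi}\Big)^{4}\bar D+\dots+{\cal O}(\lambda^{2}),
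\label{eq:main}
\end{equation}
where $\as=\as(Q)$ and all coefficients are finite and independent of hadronization.
If $k,l\geq2$ and $w$ has double zeros at both endpoints, as $w_2$ does, the remainder is ${\cal O}(\as\lambda^{2})+{\cal O}(\lambda^{3})$.
All estimates in $\lambda$ are meant order by order in $\as$ and up to powers of $\ln\lambda$.

We work in QCD with exact isospin symmetry and massless quarks in the hard process. Pions from weak decays are excluded. Two standard inputs are used.

The first is collinear factorization~\cite{fact}. At leading power and to all orders, as a distribution on $0<z\leq1$,
\begin{equation}
\frac{1}{\sigma}\frac{d\sigma^{h_1h_2}}{dx_1dx_2dz}
=\sum_{a,b}\int\frac{d\xi_1}{\xi_1}\frac{d\xi_2}{\xi_2}\,
D_a^{h_1}(\xi_1,\mu)\,D_b^{h_2}(\xi_2,\mu)\,
H_{ab}\Big(\frac{x_1}{\xi_1},\frac{x_2}{\xi_2},z,\mu\Big).
\label{eq:fact}
\end{equation}
Here $D_a^h$ are the fragmentation functions. The coefficients $H_{ab}$ are perturbative, with singularities no stronger than $1/z$ and $1/x_i$ times logarithms.
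Dihadron fragmentation adds only a term supported at $z=0$~\cite{GLM}.

The second is the expansion by regions on which twist expansions rest~\cite{BB,regions}.
All long-distance sensitivity comes from collinear jets and soft lines, and each region is expanded in $\lambda$ in matrix elements of gauge-invariant operators with perturbative coefficients.
If no soft particle is observed, jets without an observed particle are summed inclusively and become part of the coefficient.
If a soft particle is observed, the jets act on it as Wilson lines~\cite{KS}, up to terms of relative order $\lambda$.
Beyond leading power this framework is the accepted working basis of the field rather than a mathematical theorem, and Eq.~\eqref{eq:main} is derived within it.

\paragraph{Leading power.}
Define the moments
\[
\Delta_a^{(k)}(\mu)=\int_0^1d\xi\,\xi^{k}\big[D_a^{\pi^+}(\xi,\mu)-D_a^{\pi^-}(\xi,\mu)\big].
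\]
The isospin rotation $u\leftrightarrow d$ exchanges $\pi^+$ and $\pi^-$ and leaves the gluon and the other flavours unchanged.
Charge conjugation exchanges $\pi^+$ and $\pi^-$ and maps $a$ to $\bar a$. Therefore
\[
\Delta_a^{(k)}=\tau_a\Delta^{(k)},\qquad
\tau_u=\tau_{\bar d}=1,\quad \tau_d=\tau_{\bar u}=-1,\quad \tau_a=0\ \text{otherwise}.
\]
We take $\Delta^{(k)}\Delta^{(l)}\neq0$, which expresses the observed preference of $u$ quarks for $\pi^+$ over $\pi^-$.
The moments in Eq.~\eqref{eq:def} turn the convolutions in Eq.~\eqref{eq:fact} into products.
The condition $w(0)=0$ removes the dihadron term and makes the $z$ integral converge. Hence at leading power
\begin{equation}
G[w]=\Delta^{(k)}\Delta^{(l)}\,\hat G[w],\qquad
\hat G[w]=-\sum_{a,b}\tau_a\tau_b\int dx_1dx_2dz\;x_1^kx_2^l\,w(z)\,H_{ab}.
\label{eq:LP}
\end{equation}
The non-perturbative factor does not depend on $w$, so $R[w]=\hat G[w]/\hat G[z]$. The dependence on the factorization scale and scheme cancels with it.
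Nothing was assumed about the flavour structure of $H_{ab}$, so secondary quark pairs and singlet diagrams are included.

At Born level $x_1=x_2=z=1$ and $\hat G[w]=2f_{ud}\,w(1)$, where $f_{ud}$ is the fraction of $u\bar u$ and $d\bar d$ events.
Thus the denominator starts at order one and the numerator at order $\as$. This gives the series in Eq.~\eqref{eq:main}.

It remains to show that $G[w]$ has no term of order $\lambda$ for any smooth $w$ with $w(0)=0$, which includes $w=z$.
There are three cases: at least one pion is soft, both belong to one jet, or they belong to different jets.

\paragraph{Soft pions.}
Suppose that exactly one pion of the pair is soft, say the one weighted with $x^k\sim\lambda^k$.
For any number of jets, the leading term of this region is proportional to
\begin{equation}
\frac{1}{Q^{k}}\sum_X\langle0|{\cal Y}^\dagger|X\rangle
\sum_{i\in X}q_iE_i^{k}\,\delta^{(2)}(\vec n-\vec n_i)\,
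\langle X|{\cal Y}|0\rangle ,
\label{eq:soft}
\end{equation}
where ${\cal Y}$ is the product of the Wilson lines of all jets and $\vec n$ is the direction of the pion.
With $k=1$ and without the charge, this matrix element is the source of the usual linear correction.

The Wilson lines contain only gluon fields, so ${\cal Y}|0\rangle$ is invariant under $u\leftrightarrow d$, while every $q_i$ changes sign.
Therefore Eq.~\eqref{eq:soft} vanishes for all jet directions, all colour configurations and any pion mass.
The region contributes ${\cal O}(\lambda^{k+1})$, or ${\cal O}(\lambda^{l+1})$ if the other pion is the soft one.
If both pions are soft, the energy weights alone give ${\cal O}(\lambda^{k+l})$. All these terms are ${\cal O}(\lambda^{2})$.

\paragraph{Pions in one jet.}
This region has a probability of order one and $z\sim\lambda^{2}$.
Since $w={\cal O}(z)$, it contributes ${\cal O}(\lambda^{2})$.

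\paragraph{Pions in different jets.}
This region contains the leading term, and we show that its expansion has only even powers of $\Lambda$.
Let $n_1,n_2$ be light-like vectors along the two pions, and choose a frame in which they are back to back.
Because $w$ is smooth, the measurement can be Taylor expanded in the small momenta together with the hard process, also at $z=1$.
Each term is then a perturbative coefficient convoluted with two collinear matrix elements and one soft vacuum matrix element.
The unobserved jets and the total momentum enter only the coefficient.

After use of the equations of motion, the collinear operators consist of the large components of quark fields, transverse gluon fields and transverse derivatives. Each of these counts as $\lambda$.
The soft operators consist of Wilson lines along $n_{1,2}$, covariant derivatives $D^\mu\sim\lambda$, inverse derivatives $(n_i\cdot D)^{-1}\sim\lambda^{-1}$ and quark fields $\sim\lambda^{3/2}$.
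Each of the three matrix elements conserves quark number, so its fermion fields can be grouped into pairs $\bar\psi\cdots\psi$.
We call a pair a flip if it is of the form $\bar\psi_L\cdots\psi_R$ or $\bar\psi_R\cdots\psi_L$.

To every building block we assign its power $d$ of $\lambda$, its angular momentum $J$ about the axis, and its number of flips $\nu$.
To soft blocks we also assign their weight $\omega$ under boosts along the axis, and we set $\omega=0$ for collinear blocks.
Wilson lines have $d=J=\omega=\nu=0$. The other blocks are listed in Tab.~\ref{tab:blocks}, and each of them satisfies
\begin{equation}
d\equiv J+\omega+\nu \pmod 2 .
\label{eq:parity}
\end{equation}
All four quantities are additive, so Eq.~\eqref{eq:parity} holds for every operator.

\begin{table}[htbp]\centering
\begin{tabular}{lccc}
\hline
Building block & $d$ & $(|J|,|\omega|)$ & $\nu$\\
\hline
collinear transverse gluon field or derivative & 1 & $(1,0)$ & 0\\
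collinear pair, no flip & 2 & $(0,0)$ & 0\\
collinear pair, flip & 2 & $(1,0)$ & 1\\
soft $D^\mu$ & 1 & $(1,0)$ or $(0,1)$ & 0\\
soft $(n_i\cdot D)^{-1}$ & $-1$ & $(0,1)$ & 0\\
soft pair, no flip (vector) & 3 & $(1,0)$ or $(0,1)$ & 0\\
soft pair, flip (scalar or tensor) & 3 & $(0,0)$ or $(1,1)$ & 1\\
\hline
\end{tabular}
\caption{Power counting and quantum numbers for pions in different jets.}
\label{tab:blocks}
\end{table}

Three symmetries now apply.
\begin{itemize}
\item A collinear matrix element contains a spinless pion moving along the axis and a sum over all other particles. It is invariant under rotations about the axis and vanishes unless $J=0$.
\item The soft matrix element contains no measurement. It is invariant under these rotations and under boosts along the axis, and vanishes unless $J=\omega=0$. A rapidity regulator affects this invariance only through logarithms.
\item The coefficient conserves chirality, because the quarks are massless and all couplings are vector or axial. Each flip carries axial charge $\pm2$, so the total number of flips in the three matrix elements is even.
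\end{itemize}
By Eq.~\eqref{eq:parity}, the total $d$ of a non-vanishing term is even.
The leading term has $d=4$, with two fields in each fragmentation function. The next has $d=6$ and is of relative order $\lambda^{2}$.
Together with the two previous cases this establishes Eq.~\eqref{eq:main}.

Finally, let $k,l\geq2$ and let $w$ have double zeros at both endpoints.
A term without a hard factor $\as$ has only the two Born jets.
Pions in one jet then have $z\sim\lambda^{2}$ and pions in opposite jets have $1-z\sim\lambda^{2}$, so that $w={\cal O}(\lambda^{4})$ in both cases.
Soft pions give ${\cal O}(\lambda^{3})$. The remainder is therefore ${\cal O}(\as\lambda^{2})+{\cal O}(\lambda^{3})$, as stated.

\paragraph{The large-$n_f$ limit.}
The absence of a linear term can be tested without the expansion by regions.
We take $k=l=2$ and consider the terms $\as^{n+1}n_f^{n}$, where $n_f$ counts the flavours in the gluon vacuum polarization and the electroweak charge factors are held fixed.

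A quark loop that contains a detected parton carries no factor $n_f$, since only $u$ and $d$ have $\tau_a\neq0$.
The detected partons are therefore the primary quark and antiquark, and the gluon decay is summed inclusively.
This makes the calculation with a gluon of squared mass $\epsilon Q^{2}$ exact at this order, which is not so for the usual event shapes~\cite{NS}.
Virtual gluons drop out because $w(1)=0$. Corrections to the denominator of $R$ are subleading in $n_f$.

With $y_i=1-x_i$ and $c=1+\epsilon$, define
\[
s=c-y_1-y_2=x_1x_2\,z,\qquad r=y_1y_2-\epsilon=x_1x_2\,(1-z).
\]
The phase space is $r,s\geq0$ with $0\leq y_i\leq1$. The emission probability~\cite{DMW} is $(C_F\as/2\pi)M\,dy_1dy_2$, where
\[
M=\frac{(x_1+\epsilon)^2+(x_2+\epsilon)^2}{y_1y_2}-\frac{\epsilon}{y_1^{2}}-\frac{\epsilon}{y_2^{2}}
=\frac{r}{y_1^{2}}+\frac{r}{y_2^{2}}+\frac{2cs}{y_1y_2}.
\]
We introduce the characteristic function and its Mellin transform,
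\[
F_w(\epsilon)=\int dy_1dy_2\,M\,x_1^2x_2^2\,w(z),\qquad
K_w(\sigma)=\int_0^1d\epsilon\,\epsilon^{\sigma-1}F_w(\epsilon).
\]
In the $\overline{\rm MS}$ scheme the sum over vacuum polarization insertions is~\cite{BBB}
\begin{equation}
R[w]\Big|_{\text{large }n_f}=\frac{C_F\as}{2\pi}\sum_{n\geq0}\Big(-\frac{n_f\as}{6\pi}\Big)^{n}{\cal B}_w^{(n)}(0),
\qquad
{\cal B}_w(u)=-e^{5u/3}\,\frac{\sin\pi u}{\pi}\,K_w(-u).
\label{eq:borel}
\end{equation}
A singularity of ${\cal B}_w$ at $u>0$ signals a correction of order $\lambda^{2u}$.

Let $w=(1-z)^m\tilde w(z)$ with bounded $\tilde w$ and $m=1$ or $2$. We prove that ${\cal B}_w$ is holomorphic for ${\rm Re}\,u<m$.
The substitution
\[
y_1=y=1-x,\qquad \epsilon=yt,\qquad y_2=t+\ell v,\qquad \ell=x(1-t)
\]
maps the unit cube in $(y,t,v)$ onto the integration region, with Jacobian $y\ell$.
It gives $r=y\ell v$, $s=\ell(1-v)$ and $x_1x_2=\ell(1-xv)$, so that $1-z=yv/(1-xv)$ does not depend on $t$.
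By the symmetry $1\leftrightarrow2$ we may replace $M$ with $2r/y_1^2+2cs/(y_1y_2)$. Then
\begin{equation}
\begin{split}
K_w(\sigma)&=2\int_0^1dy\,y^{\sigma+m-1}\int_0^1dv\,(1-xv)^{2-m}\,\tilde w(z)\int_0^1dt\,t^{\sigma-1}g ,\\
g&=\ell^{4}v^{m}\Big[v+\frac{(1+yt)(1-v)}{y_2}\Big].
\end{split}
\label{eq:cube}
\end{equation}
Since $y_2=xv+t(1-xv)\geq\max(xv,t)$, for $n\leq m$ we have
\[
|\partial_t^{\,n}g|\leq{\rm const}\cdot x^{4}v^{m}y_2^{-n-1}\leq{\rm const}\cdot x^{2}y_2^{\,m-n-1}.
\]
The derivatives with $n<m$ are thus bounded. The $m$-th is at most ${\rm const}\cdot v^{\delta-1}t^{-\delta}$ for every $0<\delta<1$.
Taylor's formula gives $g=\sum_{n<m}g_n(y,v)\,t^n+{\cal O}(v^{\delta-1}t^{m-\delta})$ with bounded $g_n$.

In Eq.~\eqref{eq:cube} the remainder is holomorphic for ${\rm Re}\,\sigma>\delta-m$.
The $n$-th Taylor term gives $1/(\sigma+n)$ times a function holomorphic for ${\rm Re}\,\sigma>-m$.
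These simple poles are cancelled by the sine in Eq.~\eqref{eq:borel}, and $\delta$ is arbitrary, which proves the claim.

In particular there is no singularity at $u=1/2$.
The coefficient $a_O$ that multiplies the linear correction of the dispersive model in Ref.~\cite{KSV} is zero for these averages, whichever scheme is used for the effective coupling.
For $w_2$ there is also no singularity at $u=1$, in agreement with the additional factor $\as$ found above.

\section{Results and discussion}
\label{sec:results}

The leading coefficients follow from $M$ at $\epsilon=0$, integrated over the triangle $x_1+x_2>1$.
For $w_1$ the integrand is $3C_F(x_1^2+x_2^2)\,s\,x_1^{k-2}x_2^{l-2}$.
For $w_2$ with $k=l=2$ it is $9C_F(x_1^{-2}+x_2^{-2})\,s^2y_1y_2$.
The results are given in Tab.~\ref{tab:result}, together with the order of the hadronization shift of the extracted coupling, $\delta\as/\as\simeq\delta R/R$.

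\begin{table}[htbp]\centering
\begin{tabular}{lcccc}
\hline
Observable & $(k,l)$ & $\bar A/C_F$ & Hadronization correction & $\delta\as/\as$\\
\hline
$\langle C\rangle$ & & $4\pi^2-33$ & $\lambda$ & $\lambda/\as$\\
$R[w_1]$ & $(1,1)$ & $7/6$ & $\lambda^2$ & $\lambda^2/\as$\\
$R[w_1]$ & $(1,2)$ & $41/48$ & $\lambda^2$ & $\lambda^2/\as$\\
$R[w_1]$ & $(2,2)$ & $3/5$ & $\lambda^2$ & $\lambda^2/\as$\\
$R[w_2]$ & $(2,2)$ & $1/8$ & $\as\lambda^2$ & $\lambda^2$\\
\hline
\end{tabular}
\caption{Leading coefficients and orders of the hadronization effects, up to logarithms and for $\lambda\ll\as$.}
\label{tab:result}
\end{table}

For $R[w_1]$ with $k=l=2$ the whole large-$n_f$ series can be obtained in closed form.
The weight is the polynomial $3rs$. Using $r/(y_1y_2)=1-\epsilon/(y_1y_2)$ we have
\[
\frac{F_{w_1}}{3}=\int dy_1dy_2\Big[\frac{2sr^2}{y_1^2}+2cs^2-2c\epsilon\,\frac{s^2}{y_1y_2}\Big].
\]
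At fixed $\epsilon$, the variable $y=y_1$ runs from $\epsilon$ to $1$, and $y_2$ runs from $\epsilon/y$ over an interval of length $\ell=c-y-\epsilon/y$.
The $y_2$ integrals of the first two terms are $\ell^4/6$ and $2c\ell^3/3$.

In the last term, symmetry allows us to replace $s^2/(y_1y_2)$ with $c^2/(y_1y_2)+[2-4c/y_1+2y_2/y_1]$.
The $y_2$ integral of the bracket is $\ell\,(1-3c/y+\epsilon/y^2)$.
The substitution $y\to\epsilon/y$ leaves $\ell$ unchanged and shows that $\ell\epsilon/y^2$ and $\ell$ have the same $y$ integral.
With $I_n=\int_\epsilon^1\ell^n dy$, $I'=\int_\epsilon^1\ell\,dy/y$ and $L=\int dy_1dy_2/(y_1y_2)$ this gives
\[
\frac{F_{w_1}}{3}=\frac{I_4}{6}+\frac{2c}{3}I_3-2c\epsilon\,\big(c^2L+2I_1-3cI'\big).
\]
The elementary integrals are
\begin{align*}
I'&=-2(1-\epsilon)-c\ln\epsilon,\qquad I_1=\tfrac12(1-\epsilon^2)+\epsilon\ln\epsilon,\\
I_3&=\tfrac14(1-\epsilon^4)+7\epsilon(1-\epsilon^2)+3\epsilon(1+3\epsilon+\epsilon^2)\ln\epsilon,\\
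I_4&=\tfrac15(1-\epsilon^5)+\tfrac{35}{3}\epsilon(1-\epsilon^3)+20\epsilon^2(1-\epsilon)+4\epsilon c\,(1+5\epsilon+\epsilon^2)\ln\epsilon .
\end{align*}
From $L=\int_\epsilon^1(dy/y)\ln[y(c-y)/\epsilon]$ we obtain $L(1)=0$ and $dL/d\epsilon=(1-\epsilon)\ln\epsilon/(\epsilon c)$, so that
\[
L=\tfrac12\ln^2\epsilon-2\ln\epsilon\,\ln(1+\epsilon)-2\,{\rm Li}_2(-\epsilon)-\zeta_2 .
\]
Collecting the terms,
\begin{equation}
\frac{F_{w_1}(\epsilon)}{3}=\frac{1-\epsilon^5}{5}-\frac{65}{9}\epsilon(1-\epsilon^3)-6\epsilon^2(1-\epsilon)-\epsilon(1+\epsilon)^3\Big(2L+\frac{10}{3}\ln\epsilon\Big).
\label{eq:F}
\end{equation}
There is no $\sqrt\epsilon$ term. The leading non-analytic term is $-\epsilon\ln^2\epsilon$.

Let $\eta(p)=\sum_{n\geq0}(-1)^n/(p+n)^2$. Integration by parts gives $\int_0^1\epsilon^{p-1}L\,d\epsilon=2\eta(p)/p-1/p^3$, and hence
\begin{equation}
\frac{K_{w_1}(\sigma)}{3}=\sum_{n=0}^{5}\frac{a_n}{\sigma+n}
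+\sum_{n=1}^{4}\binom{3}{n-1}\Big[\frac{10}{3(\sigma+n)^2}+\frac{2}{(\sigma+n)^3}-\frac{4\eta(\sigma+n)}{\sigma+n}\Big],
\label{eq:K}
\end{equation}
where $(a_0,\dots,a_5)=(\frac15,-\frac{65}{9},-6,6,\frac{65}{9},-\frac15)$.
Equations~\eqref{eq:borel} and~\eqref{eq:K} determine the leading power of $n_f$ at every order.
The first singularity of ${\cal B}_{w_1}$ is the double pole $6e^{5/3}/(1-u)^2$, which corresponds to a correction of order $\lambda^2\ln\lambda$.

To expand at the origin we use $\eta(p)+\eta(p+1)=1/p^2$ and
$\eta(1+\sigma)=\frac12\zeta_2-\frac32\zeta_3\sigma+\frac{21}{8}\zeta_4\sigma^2+\dots$.
This gives ${\cal B}_{w_1}(u)=3\sum_nb_nu^n$ with
\begin{align*}
b_0&=\frac15,\qquad b_1=\frac{3563}{7200}+\frac{\zeta_2}{2},\qquad
b_2=-\frac{79369}{432000}+\frac{67}{40}\zeta_2+\frac32\zeta_3,\\
b_3&=-\frac{49598339}{12960000}+\frac{1013}{300}\zeta_2+\frac{45}{8}\zeta_3+\frac{11}{8}\zeta_4 .
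\end{align*}
For $C_F=4/3$ we have $\bar A=0.8$, and the leading-$n_f$ terms of the other coefficients in Eq.~\eqref{eq:main} are
\begin{equation}
\begin{split}
\bar B&=-C_Fb_1\,n_f+\dots=-1.7564\,n_f+\dots,\\
\bar C&=\tfrac23C_Fb_2\,n_f^2+\dots=3.8886\,n_f^2+\dots,\\
\bar D&=-\tfrac23C_Fb_3\,n_f^3+\dots=-8.8686\,n_f^3+\dots .
\end{split}
\label{eq:coef}
\end{equation}

We have not computed the remaining colour and flavour structures, which a precise extraction of $\as$ will need.
For $(k,l)=(1,2)$ the ingredients for the complete $\bar B$ exist.
In terms of the pair mass $m_{12}$, the two weights entering $R[w_1]$ are $x_1x_2^2z=x_2m_{12}^2/Q^2$ and $x_1x_2^2z^2=m_{12}^4/(x_1Q^4)$.
Each depends only on one energy and on $m_{12}$, and the ${\cal O}(\as^2)$ coefficient functions in these variables were obtained in Ref.~\cite{NNLO}.

For $\Lambda=1$~GeV and $Q=M_Z$, the parameters $\lambda/\as$, $\lambda^2/\as$ and $\lambda^2$ in Tab.~\ref{tab:result} are about $10^{-1}$, $10^{-3}$ and $10^{-4}$.
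These numbers show the scaling and are not uncertainty estimates.
The coefficients of the quadratic terms are unknown, and their relative effect is increased by the small values of $\bar A$.
They can be constrained by comparing different weights and energies.

For applications we prefer $k=l=2$.
If $k$ or $l$ equals one, the soft estimate relies on the suppression of flavour transport to soft pions, and a resummation of logarithms could change its exponent.
For $k=l=2$ there is a bound that needs no dynamical assumption.
Since $\sum_jx_j^2\leq2$, the pairs containing a pion with $x<x_0$ contribute at most $4x_0^2\max|w|\,\langle N\rangle$ to $|G[w]|$, where $N$ is the number of such pions.
The same bound controls the effect of a detector threshold.

Small violations of isospin have a limited effect.
Charge conjugation alone implies $\Delta^{(k)}_g=0$ and $\Delta^{(k)}_{\bar a}=-\Delta^{(k)}_a$.
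At ${\cal O}(\as)$ only the primary quark pair then contributes, with a flavour-independent distribution, so the fragmentation moments still cancel in $\bar A$.
A violation of $\Delta^{(k)}_a=\tau_a\Delta^{(k)}$ first enters in $\bar B$.

A measurement will also require pion identification, the removal of weak decay products, and the usual QED and heavy quark mass corrections.
Like-sign and unlike-sign pairs partly cancel in Eq.~\eqref{eq:def}, so the statistical uncertainty will be larger than for $\langle C\rangle$.

\section{Conclusions}
\label{sec:conclusions}

We have constructed normalized averages over charge-weighted pion pairs that start at ${\cal O}(\as)$ and need no non-perturbative input.
Within the standard factorization framework they have no $\Lambda/Q$ correction at any order of pQCD.
Isospin removes the fragmentation functions and the leading soft matrix elements. Rotations, boosts and chirality exclude the remaining linear terms.
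For $R[w_2]$ the relative hadronization shift of $\as$ is of order $\Lambda^2/Q^2$, compared with $\Lambda/(\as Q)$ for the averages of thrust and the $C$-parameter.

In the large-$n_f$ limit the absence of the linear term was proved directly.
For $R[w_1]$ with $k=l=2$ the series was obtained in closed form, which fixes the $n_f^3$ term of the N$^{3}$LO coefficient.

The limitation found in Ref.~\cite{KSV} can therefore be avoided by a choice of observable, without a better model of the linear correction.
We do not quote a new value of $\as(M_Z)$.
That requires the complete higher-order coefficients and a measurement of the averages, with archived LEP data or with the much larger $Z$ samples of a future $e^{+}e^{-}$ collider.

\end{document}
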